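\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\LRIP}{\operatorname{LRIP}}
\newcommand{\dict}{\mathbf{\Phi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nonlinear approximation under the restricted isometry property:\\ one expansion is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gribonval and Nielsen states that, for a frame satisfying a lower Restricted Isometry Property (RIP) of order proportional to its size, approximation spaces, sparsity spaces and real interpolation spaces coincide, with constants independent of the dimension. We give a short and self-contained proof. It has two ingredients: a) an expansion of the data vector, made of a single best sparse approximant and the canonical expansion of the residual; b) hard thresholding. No dyadic decomposition, Hardy inequality or interpolation theorem is used. The proof covers the exponents $0<\tau<2$ instead of $0<\tau\leq 1$, and the same expansion serves for all of them. An elementary covering argument then gives the result for $m\times N$ Gaussian dictionaries, for all $N>m$, with failure probability at most $3e^{-N}$.
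\end{abstract}

\section{Introduction}\label{sec:intro}
In an orthonormal basis, the sparse approximation properties of a vector can be read from its coefficients. In a redundant dictionary a vector has many expansions, and its best approximants of different lengths may be unrelated. Gribonval and Nielsen \cite{GN} proved that, under a restricted isometry property, approximation rates are nevertheless characterized by the size of the coefficients. We reprove their result by exhibiting one expansion from which all the rates can be read.

Our dictionary $\dict$ is an $m\times N$ matrix whose columns form a {\em frame} for $\cH=\bR^m$ with bounds $0<A\leq B<\infty$:
\[
A\norm{f}{\cH}^2\leq\norm{\dict^Tf}{2}^2\leq B\norm{f}{\cH}^2,\quad\forall f\in\cH.
\]
Thus $\dict$ has operator norm at most $B^{1/2}$, and its right inverse $\dict^\dagger:=\dict^T(\dict\dict^T)^{-1}$ has operator norm at most $A^{-1/2}$. We write $\norm{v}{0}$ for the size of the support of $v$, and $\Sigma_k(\dict):=\{\dict v,\ \norm{v}{0}\leq k\}$.

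\subsection{Approximation, sparsity and interpolation spaces}
Given $0<\tau<2$ and $0<\theta<1$, the letters $r,s,p$ are always defined by
\begin{equation}\label{eq:exponents}
r=\frac1\tau-\frac12,\qquad s=\frac r\theta=\frac1p-\frac12,
\end{equation}
so that $0<p<\tau$ and $1/\tau=\theta/p+(1-\theta)/2$. For real $x,t>0$, the error of best approximation with at most $x$ terms and the {\em $K$-functional} are
\[
\sigma_x(f):=\inf_{\norm{v}{0}\leq x}\norm{f-\dict v}{\cH},\qquad
K(f,t):=\inf_{v\in\ell^p}\big\{\norm{f-\dict v}{\cH}+t\norm{v}{p}\big\}.
\]
The {\em sparsity}, {\em approximation} and {\em interpolation} spaces are given by the (quasi-)norms
\begin{align*}
\norm{f}{\ell^\tau(\dict)}&:=\inf_{\dict v=f}\norm{v}{\tau},\\
\norm{f}{\cA^r_\tau(\dict)}&:=\norm{f}{\cH}+\Big(\sum_{k\geq1}[k^r\sigma_k(f)]^\tau k^{-1}\Big)^{1/\tau},\\
\norm{f}{(\cH,\ell^p(\dict))_{\theta,\tau}}&:=\Big(\int_0^\infty[t^{-\theta}K(f,t)]^\tau\,\frac{dt}{t}\Big)^{1/\tau}.
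\end{align*}
The problem is to compare them with constants that do not depend on $m$ or $N$. The constants hidden in the symbols $\lesssim$ and $\asymp$ are always of this kind.

\subsection{When the three spaces coincide}
As in \cite{GN}, for $\delta<1$ we denote by $\LRIP(k,\delta)$ the lower half of the RIP:
\[
\norm{\dict v}{\cH}^2\geq(1-\delta)\norm{v}{2}^2\quad\text{whenever }\norm{v}{0}\leq k.
\]
The following statement contains the main theorem of Gribonval and Nielsen \cite[Theorem~1.4]{GN}.

\begin{theorem}\label{th:main}
Consider an $m\times N$ frame $\dict$ with bounds $A,B$ which satisfies $\LRIP(\kappa N,\delta)$ for some $0<\kappa<1$ and $\delta<1$.
\begin{itemize}
\item[(i)] For $0<\tau\leq2$ and $r=1/\tau-1/2$ we have the Bernstein inequality
\begin{equation}\label{eq:Bernstein}
\norm{f}{\ell^\tau(\dict)}\leq C\,k^r\norm{f}{\cH},\quad\forall f\in\Sigma_k(\dict),\ \forall k\geq1,
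\end{equation}
with $C=\max\{(1-\delta)^{-1/2},A^{-1/2}\kappa^{-r}\}$.
\item[(ii)] Every $f\in\cH$ has an expansion $f=\dict c$ such that, for all $0<\tau<2$ and $0<\theta<1$,
\begin{equation}\label{eq:main}
\norm{c}{\tau}\asymp\norm{f}{\ell^\tau(\dict)}\asymp\norm{f}{\cA^r_\tau(\dict)}\asymp\norm{f}{(\cH,\ell^p(\dict))_{\theta,\tau}}.
\end{equation}
The constants depend only on $A,B,\delta,\kappa,\tau$ and, for the last equivalence, on $\theta$.
\end{itemize}
\end{theorem}

In \cite{GN} the three spaces are identified for $\tau\leq1$, and the Bernstein constant is the one above.\footnote{The dependence of the constants on the exponents is partly implicit in \cite{GN}. It cannot be avoided: if $\dict$ is the identity of $\bR^2$ and $f=(1,1)$, then $\norm{f}{\ell^\tau(\dict)}=2^{1/\tau}$ and $\norm{f}{\cA^r_\tau(\dict)}=1+\sqrt2$, while for fixed $\tau$ the interpolation norm tends to infinity as $\theta\to1$.} We also recover the application to random dictionaries.

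\begin{theorem}\label{th:Gaussian}
Let $N>m\geq1$ and $R:=N/m$, and draw the entries of $\dict$ independently from $\mathcal N(0,1/m)$. Outside an event of probability at most $3e^{-N}$, both \eqref{eq:Bernstein} and \eqref{eq:main} hold for all the exponents of Theorem~\ref{th:main}, with constants depending only on $R$ and on these exponents.
\end{theorem}

This implies \cite[Theorem~1.5]{GN}, where $m$ must exceed a threshold $m(R)$ and the failure probability is bounded by $10R^2e^{-\gamma(R)m}$, with $\gamma(R)\leq1/2$ and $\gamma(R)\approx0.002$ for large $R$.

\subsection{Relation to earlier work}
The only earlier proof known to us is that of \cite{GN}. It starts from the Bernstein inequality and sums it along a dyadic telescoping series, which yields $\cA^r_\tau(\dict)\hookrightarrow\ell^\tau(\dict)$ when $\tau\leq1$. The reverse embedding is quoted from \cite[Theorem~6]{GN04}. The interpolation space is then identified by the general theory of matching Jackson and Bernstein inequalities \cite[Chapter~7]{DL}. The Gaussian case relies on the singular value estimates of \cite{DS} and on an appendix which computes an admissible sparsity level.

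We replace the deterministic part by a single cycle of three inequalities,
\begin{equation}\label{eq:cycle}
\norm{c}{\tau}\lesssim\norm{f}{\cA^r_\tau(\dict)}\lesssim\norm{f}{(\cH,\ell^p(\dict))_{\theta,\tau}}\lesssim\norm{f}{\ell^\tau(\dict)},
\end{equation}
which closes because $\norm{f}{\ell^\tau(\dict)}\leq\norm{c}{\tau}$. The last two follow from one thresholding estimate (Section~\ref{sec:thresholding}). The first follows from the choice of $c$ (Section~\ref{sec:RIP}). Each is proved from the definitions in a few lines, and the Bernstein inequality plays no role.

The individual devices are classical. Lemma~\ref{le:expansion} adapts the analysis of ideal decoders by Cohen, Dahmen and DeVore \cite{CDD}; see Bourrier et al.\ \cite{BDPPG} for a version under a lower RIP. Absorbing a residual into the coefficients is the idea behind Wojtaszczyk's quotient property \cite{W}. Bounding a coefficient by a tail of the sequence, as we do in \eqref{eq:count}, is standard for orthonormal bases, where the equality of sparsity and approximation spaces goes back to Stechkin and Pietsch (see \cite{D,JU}). Splitting at a height $\lambda$ and integrating over $\lambda$ is Marcinkiewicz's argument \cite[Section~1.3]{BL}. Our proof of (i) is that of \cite[Lemma~4.1]{GN}, and Section~\ref{sec:Gaussian} uses the usual $\epsilon$-net method \cite{BDDW,R}.

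\subsection{Conclusion and discussion}
The simplification rests on one observation: when the RIP holds at order $\kappa N$, approximants at different scales need not be glued together. The best approximant with $\kappa N/2$ terms controls all the shorter ones, and the longer ones are not needed since there are only $N$ coefficients to estimate.

Our expansion is defined through a best approximation problem, so it does not provide an efficient algorithm. We refer to \cite{CDDomp} for greedy algorithms when the RIP constant is small. Finally, \cite[Theorem~1.1]{GN} is an intermediate result of the original proof which assumes a Bernstein inequality in place of the RIP. We bypass it. For completeness it is proved in Appendix~\ref{app}, where one direction still uses the telescoping argument of \cite{GN}.

\section{Thresholding and interpolation spaces}\label{sec:thresholding}
This section only uses the bound $\norm{\dict v}{\cH}\leq B^{1/2}\norm{v}{2}$, and it applies equally to countable dictionaries in any Hilbert space. We first express two of the norms through the nonincreasing functions
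\[
a(x):=x^{-1/2}\sigma_x(f),\qquad h(x):=x^{-1/2}K(f,x^{-s}),\qquad x>0.
\]
Notice that $r\tau-1=-\tau/2$. Writing $L^\tau=L^\tau(0,\infty)$, we have
\begin{equation}\label{eq:norms}
\norm{f}{\cA^r_\tau(\dict)}\asymp\norm{a}{L^\tau},\qquad
\norm{f}{(\cH,\ell^p(\dict))_{\theta,\tau}}=s^{1/\tau}\norm{h}{L^\tau}.
\end{equation}
The first relation, whose constants depend only on $\tau<2$, holds because $\sigma_x(f)$ equals $\norm{f}{\cH}$ on $(0,1)$ and $\sigma_k(f)$ on $[k,k+1)$. The second is the change of variables $t=x^{-s}$.

\begin{proposition}\label{prop:direct}
With $\beta:=1+B^{1/2}$ we have $a(x)\leq\beta h(x)$ for all $x>0$, and
\[
\norm{h}{L^\tau}\leq\beta\Big(\frac{\tau}{\tau-p}+\frac{\tau}{2-\tau}\Big)^{1/\tau}\norm{f}{\ell^\tau(\dict)}.
\]
\end{proposition}

\begin{proof}
For $v\in\ell^2$ and $\lambda>0$, let $w$ be obtained from $v$ by setting to zero the entries with $|v_j|\leq\lambda$, and put
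\[
F_v(\lambda):=\sum_j\min\big\{|v_j/\lambda|^p,|v_j/\lambda|^2\big\}
=\lambda^{-p}\norm{w}{p}^p+\lambda^{-2}\norm{v-w}{2}^2.
\]
Each nonzero entry of $w$ contributes at least $1$ to the sum. Therefore
\begin{equation}\label{eq:threshold}
F_v(\lambda)\leq x\quad\Longrightarrow\quad
\norm{w}{0}\leq x,\quad\norm{w}{p}\leq\lambda x^{1/p},\quad\norm{v-w}{2}\leq\lambda x^{1/2}.
\end{equation}

First take any nonzero $v\in\ell^p$, and $\lambda=x^{-1/p}\norm{v}{p}$. Then $F_v(\lambda)\leq\lambda^{-p}\norm{v}{p}^p=x$, so
\[
\sigma_x(f)\leq\norm{f-\dict w}{\cH}\leq\norm{f-\dict v}{\cH}+B^{1/2}x^{-s}\norm{v}{p}.
\]
The resulting bound on $\sigma_x(f)$ also holds for $v=0$. Minimizing over $v$ gives $a(x)\leq\beta h(x)$.

Next take $v\in\ell^\tau$ with $\dict v=f$, and any $\lambda>0$. For $x\geq F_v(\lambda)$, \eqref{eq:threshold} gives
\[
K(f,x^{-s})\leq B^{1/2}\norm{v-w}{2}+x^{-s}\norm{w}{p}\leq\beta\lambda x^{1/2},
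\]
that is, $h(x)\leq\beta\lambda$. The set $\{h/\beta>\lambda\}$ thus has measure at most $F_v(\lambda)$, and
\begin{align*}
\norm{h/\beta}{L^\tau}^\tau\leq\tau\int_0^\infty\lambda^{\tau-1}F_v(\lambda)\,d\lambda
&=\tau\sum_{j:\,v_j\neq0}\Big(|v_j|^p\int_0^{|v_j|}\lambda^{\tau-p-1}\,d\lambda+|v_j|^2\int_{|v_j|}^\infty\lambda^{\tau-3}\,d\lambda\Big)\\
&=\Big(\frac{\tau}{\tau-p}+\frac{\tau}{2-\tau}\Big)\norm{v}{\tau}^\tau.
\end{align*}
We conclude by minimizing over $v$.
\end{proof}

\section{A single expansion from the RIP}\label{sec:RIP}
We now construct the expansion. Its key property is that a sparse vector $v$ for which $\dict v$ is close to $f$ must itself be close to $c$.

\begin{lemma}\label{le:expansion}
Under the assumptions of Theorem~\ref{th:main}, let $D:=A^{-1/2}+2(1-\delta)^{-1/2}$. Every $f\in\cH$ has an expansion $f=\dict c$ such that
\[
\norm{c-v}{2}\leq D\,\norm{f-\dict v}{\cH}\quad\text{whenever }\norm{v}{0}\leq\kappa N/2.
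\]
\end{lemma}

\begin{proof}
Let $u$ minimize $\norm{f-\dict u}{\cH}$ subject to $\norm{u}{0}\leq\kappa N/2$. It exists because the competitors $\dict u$ form a finite union of subspaces. Set
\[
c:=u+\dict^\dagger(f-\dict u),
\]
so that $\dict c=f$. If $\norm{v}{0}\leq\kappa N/2$, then $\norm{f-\dict u}{\cH}\leq\norm{f-\dict v}{\cH}$, hence $\norm{\dict(u-v)}{\cH}\leq2\norm{f-\dict v}{\cH}$. Since $\norm{u-v}{0}\leq\kappa N$, the lower RIP gives
\[
\norm{c-v}{2}\leq A^{-1/2}\norm{f-\dict u}{\cH}+(1-\delta)^{-1/2}\norm{\dict(u-v)}{\cH}\leq D\,\norm{f-\dict v}{\cH}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We start with (ii). Take $c$ from Lemma~\ref{le:expansion}, and relabel the columns so that $|c_1|\geq\dots\geq|c_N|$. Let $1\leq j\leq N$ and $0<x\leq\kappa j/2$. Any $v$ with $\norm{v}{0}\leq x$ vanishes on at least $j/2\geq x/\kappa$ of the first $j$ coordinates, so
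\begin{equation}\label{eq:count}
(x/\kappa)^{1/2}|c_j|\leq\norm{c-v}{2}\leq D\,\norm{f-\dict v}{\cH}.
\end{equation}
Minimizing over $v$ gives $|c_j|\leq D\kappa^{1/2}a(x)$. We raise this to the power $\tau$, integrate over $\kappa(j-1)/2<x\leq\kappa j/2$ and sum over $j$, to obtain
\[
\norm{c}{\tau}\leq2^{1/\tau}\kappa^{-r}D\,\norm{a}{L^\tau}.
\]
Together with Proposition~\ref{prop:direct} and \eqref{eq:norms}, this proves the cycle \eqref{eq:cycle}, hence \eqref{eq:main}. For the first two equivalences we may take $\theta=1/2$.

For (i), let $f=\dict v$ with $\norm{v}{0}\leq k$. Both $v$ and $\dict^\dagger f$ represent $f$, and H\"older's inequality gives
\begin{alignat*}{2}
\norm{v}{\tau}&\leq k^r\norm{v}{2}\leq(1-\delta)^{-1/2}k^r\norm{f}{\cH}&\qquad&\text{if }k\leq\kappa N,\\
\norm{\dict^\dagger f}{\tau}&\leq N^r\norm{\dict^\dagger f}{2}\leq A^{-1/2}\kappa^{-r}k^r\norm{f}{\cH}&&\text{if }k>\kappa N.
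\end{alignat*}
This is \eqref{eq:Bernstein} with the announced constant.
\end{proof}

\section{Random Gaussian dictionaries}\label{sec:Gaussian}
Theorem~\ref{th:main} accepts any positive values of $A$ and $1-\delta$, however small. We therefore need no sharp estimate of singular values, and we can afford a union bound over $2^N$ supports.

\begin{proof}[Proof of Theorem~\ref{th:Gaussian}]
For $0<\epsilon\leq1$, a maximal $\epsilon$-separated subset of the unit sphere of $\bR^d$ is an $\epsilon$-net. By comparison of volumes it has at most $(1+2/\epsilon)^d\leq(3/\epsilon)^d$ points.

The image $g$ of a fixed unit vector under $\dict$ or $\dict^T$ has $n$ independent $\mathcal N(0,1/m)$ entries, with $n=m$ or $n=N$ respectively. Hence $\mathbb E\exp(t\norm{g}{2}^2)=(1-2t/m)^{-n/2}$ for $t<m/2$. For $\rho>0$, Markov's inequality with $t=m/4$ and with $t=-n/(2\rho^2)$ gives
\begin{equation}\label{eq:tails}
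\bP(\norm{g}{2}\geq\rho)\leq2^{n/2}e^{-m\rho^2/4},\qquad
\bP(\norm{g}{2}\leq\rho)\leq(e\rho^2m/n)^{n/2}\leq(2\rho)^n.
\end{equation}

Put $b:=8\sqrt R$. The operator norm $\|\dict\|=\|\dict^T\|$ is at most twice the maximum of $\norm{\dict^Ty}{2}$ over a $1/2$-net of the unit sphere of $\bR^m$, so
\[
\bP(\|\dict\|>b)\leq6^m\,2^{N/2}e^{-4N}\leq e^{-N}.
\]

Now put $\mu:=\min\{1-1/R,1/(2R)\}$ and $\epsilon:=(24eb)^{-1/\mu}$. Take an $\epsilon$-net $Y$ of the unit sphere of $\bR^m$, with $|Y|\leq(3/\epsilon)^m$. Treating each support separately, take also an $\epsilon$-net $Z$ of the unit vectors $z\in\bR^N$ such that $\norm{z}{0}\leq m/2$, with $|Z|\leq2^N(3/\epsilon)^{m/2}$. By \eqref{eq:tails}, the probability that one of the vectors $\dict^Ty$ ($y\in Y$) or $\dict z$ ($z\in Z$) has norm at most $2b\epsilon$ does not exceed
\begin{equation}\label{eq:union}
|Y|(4b\epsilon)^N+|Z|(4b\epsilon)^m\leq(24b)^N\big(\epsilon^{N-m}+\epsilon^{m/2}\big)\leq2(24b\epsilon^\mu)^N=2e^{-N}.
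\end{equation}

Suppose that neither of these two events occurs. Moving a vector by at most $\epsilon$ then moves its image by at most $b\epsilon$. Hence $\norm{\dict^Ty}{2}\geq b\epsilon$ for every unit vector $y$, and $\norm{\dict z}{\cH}\geq b\epsilon$ for every unit vector $z$ with $\norm{z}{0}\leq m/2$. Theorem~\ref{th:main} applies with
\[
A=1-\delta=(b\epsilon)^2,\qquad B=b^2,\qquad\kappa=1/(2R),
\]
and these numbers depend only on $R$.
\end{proof}

\begin{remark}
The above choice makes $1/A$ much larger than in \cite{GN}. For $R\geq2$, the same proof gives a polynomial dependence on $R$ if we take $\kappa=R^{-2}$ and $\epsilon=(48e^6b^2)^{-1}$. There are at most $(e/\kappa)^{\kappa N}\leq e^{2m}$ supports of size at most $\kappa N\leq m/2$. Using only these in $Z$, the left hand side of \eqref{eq:union} is at most $(48b^2\epsilon)^m+e^{2m}(48b^2\epsilon)^{m/2}\leq2e^{-m}$. The total failure probability is then at most $3e^{-m}$.
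\end{remark}

\appendix
\section{Dictionaries with a Bernstein inequality}\label{app}
This appendix is not used above. Let $\dict:\ell^2\to\cH$ have norm at most $B^{1/2}$, where $\cH$ is any Hilbert space, and suppose that \eqref{eq:Bernstein} holds for some $0<\tau\leq1$ and some $C$. We check that $\cA^r_\tau(\dict)=\ell^\tau(\dict)$, with constants depending only on $B,C,\tau$. This is \cite[Theorem~1.1]{GN}.

Proposition~\ref{prop:direct} and \eqref{eq:norms} give $\norm{f}{\cA^r_\tau(\dict)}\lesssim\norm{f}{\ell^\tau(\dict)}$. For the converse we follow \cite{GN}. Let $0\neq f\in\cA^r_\tau(\dict)$. Put $f_{-1}=0$, and for $j\geq0$ pick $f_j\in\Sigma_{2^j}(\dict)$ with $\norm{f-f_j}{\cH}\leq\sigma_{2^j}(f)+4^{-jr}\norm{f}{\cH}$. By \eqref{eq:Bernstein} we can write $f_j-f_{j-1}=\dict d_j$ with $\norm{d_j}{\tau}\leq2C\,2^{(j+1)r}\norm{f_j-f_{j-1}}{\cH}$. Since $2^{jr\tau}\sigma_{2^j}(f)^\tau\leq2\int_{2^{j-1}}^{2^j}a(x)^\tau dx$, we get
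\[
\sum_{j\geq0}\norm{d_j}{\tau}^\tau\lesssim\norm{f}{\cH}^\tau+\sum_{j\geq0}2^{jr\tau}\sigma_{2^j}(f)^\tau\lesssim\norm{f}{\cA^r_\tau(\dict)}^\tau.
\]
As $\tau\leq1$, the series $d=\sum_jd_j$ converges in $\ell^\tau\subset\ell^2$, with $\norm{d}{\tau}\lesssim\norm{f}{\cA^r_\tau(\dict)}$ and $\dict d=\lim_jf_j=f$.

\end{document}
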